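\documentclass[a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem*{thmm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{nrem}[lem]{Notational remark}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\ve{\varepsilon}
\newcommand\vei{\ve^{-1}}
\newcommand\vf{\varphi}
\newcommand\tl{\tilde\ell}
\newcommand\nz{n_{\textup Z}}
\newcommand\Leb{\textup{Leb}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
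\title[Fast-slow systems without the local limit theorem]{Mostly contracting
fast-slow systems without the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Simoi and Liverani on SRB measures and decay
of correlations for the maps
$F_\ve(x,\theta)=(f(x,\theta),\theta+\ve\omega(x,\theta))$ of $\bT^2$, with
$f(\cdot,\theta)$ expanding and mostly contracting center. The original argument relies on
a local central limit theorem and on large deviation estimates. We use neither: a second
moment bound on itineraries allows standard pairs to be coupled at distance $\sqrt\ve$
instead of $\ve$. The decay rates are the same, and one hypothesis is removed.
\end{abstract}
\keywords{Averaging, partial hyperbolicity, decay of correlations, coupling}
\subjclass[2020]{37A25, 37C40, 37D30}
\maketitle

\section{Introduction}
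For partially hyperbolic systems with mostly contracting center there is a well developed
theory of physical measures~\cite{BV} and of their exponential mixing~\cite{Do1}. In a
fast-slow system, however, the center exponent is at most of the order of the small
parameter $\ve$, and one wants to know how the mixing rate depends on $\ve$. The general
theory does not say. Neither does averaging theory~\cite{Do2}, which describes the motion
on finite time scales.

De Simoi and Liverani~\cite{DL1} answered this question for a class of maps of the torus.
They bounded the number of SRB measures by the number of sinks of the averaged equation,
and obtained a mixing rate of order $\ve/\log\vei$ for one sink and $e^{-C/\ve}$ for
several. Their proof builds on a companion paper~\cite{DL2} of about two hundred pages,
which establishes refined large deviation estimates and a local central limit theorem.
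Later, Castorrini and Liverani~\cite{CL} obtained absolute continuity and exponential decay
of correlations by a transfer operator method, without a bound on the rate in terms of
$\ve$. De Simoi, Fernando and Fleming-V\'azquez~\cite{DFF} obtained the rate
$\ve/\log\vei$ for one sink with mostly expanding center, again by means of~\cite{DL2}.
We know of no other proof of the theorem of~\cite{DL1}.

The local limit theorem is needed in~\cite{DL1} for the following reason. The center
holonomy between two unstable curves at distance $\Delta$, computed over a time $\vei$, has
logarithmic Jacobian $\cO(\Delta/\ve)$. Curves are therefore coupled only when
$\Delta=\cO(\ve)$, which is far below the size $\sqrt\ve$ of the fluctuations of the slow
variable. Our starting point is that a uniform bound on this Jacobian is more than coupling
requires. At each step the two curves choose among the same finitely many branches, with
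probabilities that differ by $\cO(\Delta)$. Since these probabilities add up to one, the
first order terms cancel in the $\chi^2$ divergence of the two itineraries, which grows by
only $\cO(\Delta^2)$ per step. Curves at distance $\cO(\sqrt\ve)$ can thus be coupled
directly, and a Lyapunov function suffices to bring them that close.

The individual tools are not new. Standard pairs are due to Dolgopyat
(see~\cite{Do2}), and the semiconjugacy we use to cut them is that of Franks~\cite{Fr}. The
second order cancellation goes back to Kakutani~\cite{Ka}; Johansson and \"Oberg~\cite{JO}
exploited it for $g$-measures. It plays here the role of the Girsanov transformation in
asymptotic couplings of stochastic equations, and our last step is a version of the weak
Harris theorem of Hairer, Mattingly and Scheutzow~\cite{HMS}, written as a Doeblin--Fortet
inequality. The corrected slow variable is in the spirit of Gordin's martingale
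approximation~\cite{Go}, and the use of a small H\"older exponent follows Le
Page~\cite{LP}. From~\cite{DL1} we borrow the ideas of smoothing the center expansion rate
and of using a Lyapunov function that is singular at the sources. No result of~\cite{DL1}
or~\cite{DL2} is used in the proof.

\section{The model and the results}\label{s:results}
\subsection{The model}
Let $\bT=\bR/\bZ$, $f\in\cC^4(\bT^2,\bT)$ and $\omega\in\cC^4(\bT^2,\bR)$. Suppose that
$\min\partial_xf>1$, and fix $\lambda$ with $1<\lambda<\min\partial_xf$. We study
\[
 F_\ve(x,\theta)=\big(f(x,\theta),\ \theta+\ve\omega(x,\theta)\bmod 1\big)
\]
for small $\ve>0$. The expanding map $f_\theta=f(\cdot,\theta)$ has a unique invariant
probability density $\rho_\theta$. For a function $g$ on $\bT^2$ put
\[
 \bar g(\theta)=\int_\bT g(x,\theta)\rho_\theta(x)\,dx,\qquad \hat g=g-\bar g .
\]
We take for granted three classical facts about expanding maps of the circle.
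\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} There are $C>0$ and $\sigma\in(0,1)$, independent of $\theta$, such that
for $h$ of bounded variation and bounded $g$ on $\bT$,
\[
 \Big|\int h\cdot g\circ f_\theta^n-\int h\int g\rho_\theta\Big|
 \le C\sigma^n\|h\|_{BV}\|g\|_\infty .
\]
See~\cite[Section 2]{Ba} and the references there.\footnote{The estimate is often stated
with $\|h\|_{\cC^1}$. Mollifying $h$ on the scale $\sigma^{n/2}$ gives our version, with
$\sqrt\sigma$ in place of $\sigma$.}
\item\label{E2} If $g\in\cC^1(\bT^2)$, then $\bar g\in\cC^1(\bT)$ (linear response;
see~\cite[Section 8]{GL} and~\cite[Section 2]{Ba}).
\item\label{E3} A Lipschitz function whose sum over every periodic orbit of $f_\theta$
vanishes has the form $b-b\circ f_\theta$ with $b$ continuous (Liv\v sic's
theorem~\cite{Li}).
\end{enumerate}

We keep the numbering of the assumptions in~\cite{DL1}. The first two are:
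\begin{enumerate}[label=\textup{(A\arabic*)},start=0]
\item\label{A0} for no $\theta$ is $\omega(\cdot,\theta)$ the sum of a constant and a
function $b-b\circ f_\theta$ with $b$ continuous;
\item\label{A1} $\bar\omega$ has zeros, and $\bar\omega'\ne0$ at each of them.
\end{enumerate}
The equation $\dot\theta=\bar\omega(\theta)$ then has $\nz\ge1$ \emph{sinks}
$\theta_{i,-}$, where $\bar\omega'<0$, alternating with $\nz$ \emph{sources}, where
$\bar\omega'>0$. The center direction of $F_0$ is spanned by $(s_*,1)$, and the derivative
of $\omega$ along it is $\psi_*$, where
\begin{equation}\label{e:psi}
 s_*(x,\theta)=-\sum_{k\ge0}
 \frac{\partial_\theta f(f_\theta^kx,\theta)}{(f_\theta^{k+1})'(x)},\qquad
 \psi_*=\partial_\theta\omega+s_*\partial_x\omega .
\end{equation}
Both functions are continuous. The mostly contracting assumption is:
\begin{enumerate}[label=\textup{(A\arabic*)},start=2]
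\item\label{A2} $\bar\psi_*(\theta_{i,-})<0$ for every $i$.
\end{enumerate}
Finally, let $\Omega(\theta)$ be the set of the integrals of $\omega(\cdot,\theta)$ against
$f_\theta$-invariant probabilities. For a Lipschitz path $h:[0,T]\to\bT$, let
$\partial h(s)$ be the convex hull of all limits of $h'(s_k)$ with $s_k\to s$. The path is
\emph{admissible} if $\partial h(s)$ lies in the interior of $\Omega(h(s))$ for every $s$.
The last assumption is:
\begin{enumerate}[label=\textup{(A\arabic*)},start=3]
\item\label{A3} there is a sink, say $\theta_{1,-}$, which can be reached from every point
of $\bT$ by an admissible path.
\end{enumerate}

\subsection{The results}
As in~\cite{DL1}, an \emph{SRB measure} is an invariant probability $\mu$ whose basin has
positive Lebesgue measure. The basin is the set of $z$ for which
$\frac1n\sum_{k<n}\delta_{F_\ve^kz}\to\mu$ weakly.

\begin{thmm}
Assume \ref{A0}, \ref{A1} and \ref{A2}, and let $\ve>0$ be small enough. Then $F_\ve$ has
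at most $\nz$ SRB measures.

If \ref{A3} holds as well, then $F_\ve$ has exactly one SRB measure $\mu_\ve$, and its
basin has full Lebesgue measure. Moreover, there are $C_1,\dots,C_4>0$, independent of
$\ve$, such that for all $\alpha\in(0,3]$, $\beta\in(0,1]$, $A\in\cC^\alpha(\bT^2)$,
$B\in\cC^\beta(\bT^2)$ and $n\ge0$,
\begin{multline*}
 \big|\Leb(A\cdot B\circ F_\ve^n)-\Leb(A)\mu_\ve(B)\big|\\
 \le C_1\sup_\theta\|A(\cdot,\theta)\|_{\cC^\alpha}\,
 \sup_x\|B(x,\cdot)\|_{\cC^\beta}\,e^{-\alpha\beta c_\ve n},
\end{multline*}
where
\begin{equation}\label{e:rate}
 c_\ve=\begin{cases}C_2\,\ve/\log\vei&\text{if }\nz=1,\\
 C_3\exp(-C_4\vei)&\text{if }\nz>1.\end{cases}
\end{equation}
\end{thmm}

\begin{rem}
This contains the Main Theorem of~\cite{DL1}. There the bound on the number of SRB measures
is proved under a further non-degeneracy condition, called (A4), which we do not need. We
also do not need to pass to an iterate to have $\partial_xf>2$.
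\end{rem}

\begin{rem}
In~\cite{DL1} the function $\psi_*$ is defined with the center slope of $F_\ve$, and
$\max_i\bar\psi_*(\theta_{i,-})$ is normalized to $-1$. That slope converges uniformly to
$s_*$ as $\ve\to0$ (see~\cite[Section 2.1]{DFF}), so the hypothesis made there
implies~\ref{A2}.
\end{rem}

\subsection{Overview and structure of the paper}
In Section~\ref{s:geometry} we construct a function whose level sets serve as center
leaves. In Section~\ref{s:pairs} we cut unstable curves along these leaves. This turns the
dynamics into a Markov chain on standard pairs, in which each state has the same finite
number of successors and the transition probabilities are Lipschitz. In
Section~\ref{s:averaging} we compute the drift of the slow variable, and in
Section~\ref{s:true} we show that the chain comes within $\cO(\sqrt\ve)$ of a sink in time
$\cO(\vei\log\vei)$. Section~\ref{s:coupling} contains the $\chi^2$ estimate and the
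coupling argument. The Main Theorem is deduced in Section~\ref{s:proof}.

\begin{nrem}
Assumptions \ref{A0}--\ref{A2} are in force throughout. The letters $C,c$ denote positive
constants which may change from line to line. They, and the constants in $\cO(\cdot)$,
depend neither on $\ve$ nor on the points and standard pairs under consideration.
Subscripts, as in $C_T$, indicate further dependence. Every statement holds for $\ve$
below a threshold which may depend on its parameters, and only finitely many such
thresholds are used.
\end{nrem}

\section{Geometry}\label{s:geometry}
Let $F$ be a lift of $F_\ve$ to $\bR^2$, equipped with the maximum norm. Functions on
$\bT^2$ are regarded as periodic functions on $\bR^2$. We write $z=(x,\theta)$ and
$z_n=(x_n,\theta_n)=F^nz$. There are integers $d\ge2$ and $d'$ such that
$f(x,\theta)-dx-d'\theta$ is periodic. Put $L(x,\theta)=(d-1)x+d'\theta$.

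\begin{lem}\label{l:H}
There is $H:\bR^2\to\bR$ such that $H\circ F=d\,H$ and $H-L$ is periodic. Its supremum norm
and modulus of continuity are bounded independently of $\ve$. Moreover, for a constant
$K_0$,
\begin{equation}\label{e:cone}
 x-\tilde x>K_0|\theta-\tilde\theta|\quad\Longrightarrow\quad H(z)>H(\tilde z).
\end{equation}
\end{lem}
\begin{proof}
The function $\tau=L\circ F-dL=(d-1)(f-dx-d'\theta)+\ve d'\omega$ is periodic. Set
$H=L+\sum_{n\ge0}d^{-n-1}\tau\circ F^n$. Then $H\circ F=dH$. The bounds on $H-L$ hold
because $\tau$ and $F$ are Lipschitz, and $\tau$ is bounded, uniformly in $\ve$.

Choose $K_0>2|d'|$ with $\|\partial_\theta f\|_\infty/K_0\le\min\partial_xf-\lambda$. If
$x-\tilde x>K_0|\theta-\tilde\theta|$, then
\[
 x_1-\tilde x_1\ge\lambda(x-\tilde x)>(1+C\ve)(x-\tilde x)\ge K_0|\theta_1-\tilde\theta_1| .
\]
By induction, $L(z_n)-L(\tilde z_n)\ge\frac12(x_n-\tilde x_n)\to+\infty$. Hence
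$d^n(H(z)-H(\tilde z))=H(z_n)-H(\tilde z_n)$ is positive for large $n$.
\end{proof}

Call $z$ and $\tilde z$ \emph{partners} if $H(z)=H(\tilde z)$. Iterates of partners are
partners, and by~\eqref{e:cone} partners satisfy
\begin{equation}\label{e:partners}
 |x-\tilde x|\le K_0|\theta-\tilde\theta| .
\end{equation}
Using~\ref{A2}, fix $\chi>0$ and a smooth function $\psi>\psi_*$ on $\bT^2$ such that
$\bar\psi\le-3\chi$ at every sink.

\begin{lem}\label{l:center}
There are $\Lambda,\delta_0>0$ such that any two partners satisfy
\begin{gather}
 e^{-\Lambda\ve}|\theta-\tilde\theta|\le|\theta_1-\tilde\theta_1|
 \le e^{\Lambda\ve}|\theta-\tilde\theta|,\label{e:crude}\\
 |\theta_1-\tilde\theta_1|\le e^{\ve\psi(z)}|\theta-\tilde\theta|
 \qquad\text{if }|\theta-\tilde\theta|\le\delta_0 .\label{e:fine}
\end{gather}
\end{lem}
\begin{proof}
We have $\theta_1-\tilde\theta_1=\theta-\tilde\theta+\ve(\omega(z)-\omega(\tilde z))$,
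so~\eqref{e:crude} follows from~\eqref{e:partners}. Suppose $\theta\ne\tilde\theta$ and let
$s_k=(x_k-\tilde x_k)/(\theta_k-\tilde\theta_k)$. Then $|s_k|\le K_0$, and Taylor's formula
gives
\[
 s_{k+1}=\partial_xf(z_k)s_k+\partial_\theta f(z_k)+\cO(\ve+|\theta_k-\tilde\theta_k|).
\]
Fix $n$ and solve this recursion backwards from $k=n$. For $k\le n$, the point $z_k$ tends
uniformly to $(f_\theta^kx,\theta)$ as $\ve\to0$. Comparing with~\eqref{e:psi}, we get
$s_0=s_*(z)+\cO(\lambda^{-n})+o(1)$, where $o(1)\to0$ uniformly in $z$ as $\ve$ and
$|\theta-\tilde\theta|$ tend to $0$. Since $n$ is arbitrary, $s_0=s_*(z)+o(1)$. Therefore
\[
 \frac{\theta_1-\tilde\theta_1}{\theta-\tilde\theta}=1+\ve\big(\psi_*(z)+o(1)\big),
\]
and~\eqref{e:fine} follows because $\min(\psi-\psi_*)>0$.
\end{proof}

\section{Standard pairs}\label{s:pairs}
\subsection{Definition}
Consider the graph of a $\cC^2$ function $G$ on an interval $I$, with a positive $\cC^1$
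probability density $\rho$ on $I$. Its \emph{jet} at the point $(x,G(x))$ is
\[
 \xi=(u,v,r)=\big(G'/\ve,\ G''/\ve,\ \rho'/\rho\big)(x).
\]
Along the graph, $F$ expands the coordinate $x$ by the factor
$J=\partial_xf+\ve u\,\partial_\theta f$. By the chain rule, the jet of the image curve and
the image density at $Fz$ is $\Phi_\ve(z,\xi)=(u^+,v^+,r^+)$, where
\[
 u^+=\frac{u+\partial_x\omega+\ve u\,\partial_\theta\omega}{J},\qquad
 v^+=\frac{\partial u^+}{J},\qquad r^+=\frac{r}{J}-\frac{\partial J}{J^2},
\]
and $\partial=\partial_x+\ve u\partial_\theta+v\partial_u$. For bounded $\xi$ and small
$|\ve|$, the map $\Phi_\ve(z,\xi)$ is $\cC^1$ in $(\ve,z,\xi)$ and periodic in $z$. For
$\ve=0$ it is affine in $\xi$, with linear part
\[
 (u,v,r)\mapsto\Big(\frac{u}{\partial_xf},\ \frac{v}{(\partial_xf)^2}
 -\frac{u\,\partial_x^2f}{(\partial_xf)^3},\ \frac{r}{\partial_xf}\Big).
\]
Let $|\xi|=\max\{|u|,a_0|v|,|r|\}$, with $a_0>0$ so small that this linear map has norm at
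most $1/\min\partial_xf<1/\lambda$. Then we can fix $K\ge1$ such that $\Phi_0(z,\cdot)$
maps the ball $\{|\xi|\le K\}$ into its interior. For small $\ve$ the map
$\Phi_\ve(z,\cdot)$ preserves this ball, and on it we have $J\ge\lambda$ and
\begin{equation}\label{e:jet}
 |\Phi_\ve(z,\xi)-\Phi_\ve(\tilde z,\tilde\xi)|
 \le\lambda^{-1}|\xi-\tilde\xi|+C_0|z-\tilde z| .
\end{equation}
Fix $K'\ge1$ with $K'/\lambda+C_0\le K'$.

A \emph{standard pair} of \emph{index} $j\in\bZ$ is a pair $\ell=(G,\rho)$ as above such
that
\begin{itemize}
\item $|\xi|\le K$, and $\xi$ is a $K'$-Lipschitz function of $x$;
\item $H$ equals $j$ at the left end of the curve and $j+1$ at the right end.
\end{itemize}
We denote by $\mu_\ell$ the probability on the curve with density $\rho$ in the coordinate
$x$. By Lemma~\ref{l:H}, $H$ is strictly increasing along the curve and $c\le|I|\le C$.
Hence $c\le\rho\le C$ and $|\rho'|\le C$.

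An integer translate of a standard pair is a standard pair, and translation by $(1,0)$
adds $d-1$ to the index. In particular, each horizontal circle of $\bT^2$, with Lebesgue
measure, splits into $d-1$ standard pairs. The same is true for a density $1+A(x)$ if
$\|A\|_{\cC^2}$ is below a fixed small constant.

\subsection{Standard pairs and dynamics}
Cut a standard pair $\ell$ of index $j$ at the points where $H\in j+d^{-1}\bZ$. Let
$p_0(\ell),\dots,p_{d-1}(\ell)$ be the masses of the pieces. Let $\ell^0,\dots,\ell^{d-1}$
be their images under $F$, with normalized densities; we call them the \emph{children} of
$\ell$. By~\eqref{e:jet} and the choice of $K$ and $K'$, the child $\ell^i$ is a standard
pair, of index $dj+i$. The bounds on $|I|$, $\rho$ and $J$ give a constant $p_*>0$ with
$p_i(\ell)\ge p_*$.

Iterating, we associate to each word $w\in\{0,\dots,d-1\}^n$ a subarc of $\ell$, called a
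\emph{cylinder}, its mass $p_w(\ell)$, and its image $\ell^w$, called a \emph{descendant of
generation} $n$. Thus
\[
 F^n_*\mu_\ell=\sum_{|w|=n}p_w(\ell)\,\mu_{\ell^w},\qquad p_w(\ell)\ge p_*^{|w|}.
\]
We write $\bP_\ell$ and $\bE_\ell$ for probability and expectation when $z$ has law
$\mu_\ell$. The cylinders of generation $n$ generate a $\sigma$-algebra $\cF_n$, and we put
$\ell_n=\ell^w$ when $z$ lies in the cylinder of $w$. Given $\cF_n$, the point $z_n$ has
law $\mu_{\ell_n}$. The process $(\ell_n)$ is a Markov chain with transition operator
\[
 P\vf(\ell)=\sum_ip_i(\ell)\,\vf(\ell^i).
\]
The operator $P$ preserves the class of functions that are invariant under integer
translations. If $z,z'$ lie in the same cylinder of generation $n$, then
\begin{equation}\label{e:cyl}
 |z_k-z'_k|\le C\lambda^{k-n}\qquad(0\le k\le n).
\end{equation}

\begin{lem}\label{l:variance}
Let $g$ be Lipschitz on $\bT^2$ and $b_k=\sup_\ell|\bE_\ell\, g(z_k)|$. Then
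\[
 \bE_\ell\Big(\sum_{k<N}g(z_k)\Big)^2\le C_gN\Big(1+\sum_{k<N}b_k\Big).
\]
\end{lem}
\begin{proof}
Let $j\le k$ and $n=\lfloor(j+k)/2\rfloor$. By~\eqref{e:cyl}, $g(z_j)$ is within
$C_g\lambda^{j-n}$ of its conditional expectation given $\cF_n$. Hence
$|\bE_\ell[g(z_j)g(z_k)]|\le C_g(\lambda^{j-n}+b_{k-n})$. Now sum over $j$ and $k$.
\end{proof}

\subsection{Aligned pairs}
Two standard pairs $\ell,\tl$ are \emph{aligned} if they have the same index. Each point
$z$ of $\ell$ then has exactly one partner $\tilde z$ on $\tl$. Taking suprema over these
couples of points, we define
\[
 \Delta(\ell,\tl)=\sup|\theta-\tilde\theta|,\qquad \Xi(\ell,\tl)=\sup|\xi-\tilde\xi|,
\]
where $\xi$ and $\tilde\xi$ are the jets at $z$ and $\tilde z$. For every word $w$, the
pairs $\ell^w$ and $\tl^w$ are again aligned. When $\ell,\tl$ are understood we write
$\Delta,\Xi$ for the above quantities, $\Delta_w,\Xi_w$ for their values at
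$(\ell^w,\tl^w)$, and $p_w=p_w(\ell)$, $\tilde p_w=p_w(\tl)$. For a continuous function $B$
on $\bT^2$ we put $\|B\|_\beta=\sup_x\|B(x,\cdot)\|_{\cC^\beta}$; for $\beta=1$ the
Lipschitz norm is meant.

\begin{lem}\label{l:compare}
Let $\ell,\tl$ be aligned. Then:
\begin{enumerate}
\item\label{i:prob} $|p_i-\tilde p_i|\le C(\Delta+\Xi)$ for $0\le i<d$, and
$|\mu_\ell(B)-\mu_{\tl}(B)|\le C\|B\|_1(\Delta+\Xi)$;
\item\label{i:growth} if $|w|=n$, then $\Delta_w\le e^{\Lambda\ve n}\Delta$ and
$\Xi_w\le\lambda^{-n}\Xi+C\Delta_w$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume that $\delta=\Delta+\Xi$ is small. By~\eqref{e:partners}, corresponding
endpoints and cutting points of the two curves are $\cO(\delta)$ apart. Since $\tilde G$
and $\tilde\xi$ are Lipschitz, on $I\cap\tilde I$ we have $G-\tilde G=\cO(\delta)$ and
$(\log\rho/\tilde\rho)'=\cO(\delta)$. Both densities have integral $1-\cO(\delta)$ over
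$I\cap\tilde I$, so $\rho/\tilde\rho=1+\cO(\delta)$ there. Thus
$\|\rho-\tilde\rho\|_{L^1(\bR)}=\cO(\delta)$, and both estimates follow.

(b) The first bound follows from~\eqref{e:crude}. Let $\xi_k,\tilde\xi_k$ be the jets at
the iterates $z_k,\tilde z_k$ of two partners. By~\eqref{e:jet}, \eqref{e:partners} and the
lower bound in~\eqref{e:crude},
\[
 |\xi_n-\tilde\xi_n|\le\lambda^{-n}\Xi
 +C\sum_{k<n}\lambda^{k-n}e^{\Lambda\ve(n-k)}|\theta_n-\tilde\theta_n|
 \le\lambda^{-n}\Xi+C|\theta_n-\tilde\theta_n| .\qedhere
\]
\end{proof}

\section{Averaged dynamics}\label{s:averaging}
Let $q$ be the least integer with $\sigma^q\le\ve$, so that $q=\cO(\log\vei)$.

\begin{lem}\label{l:averaging}
For $g\in\{\omega,\psi\}$, every standard pair $\ell$ and every $k\ge0$,
\[
 |\bE_\ell\,\hat g(z_k)|\le C(\sigma^k+\ve q^2).
\]
\end{lem}
\begin{proof}
If $k>q$ we can condition on $\cF_{k-q}$, so it suffices to treat $k\le q$. Let
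$\vartheta$ be a value taken by $\theta$ on $\ell$. Then
$\theta_j=\vartheta+\cO(\ve q)$ for $j\le k$. The lift of $f_\vartheta$ is a diffeomorphism
of $\bR$, so we may define $y_j=f_\vartheta^{j-k}(x_k)$. We have $y_k=x_k$ and
\[
 |y_j-x_j|\le\lambda^{-1}\big(|y_{j+1}-x_{j+1}|+C\ve q\big),
\]
whence $y_j=x_j+\cO(\ve q)$ for all $j\le k$. Along $\ell$ it follows that
\[
 \frac{dy_0}{dx}=\prod_{j<k}\frac{\partial_xf(z_j)+\cO(\ve)}{f_\vartheta'(y_j)}
 =1+\cO(\ve q^2).
\]
So the density of $y_0$ is $\cO(\ve q^2)$-close to $\rho$ in $L^1(\bR)$. Since $\hat g$ is
Lipschitz by~\ref{E2}, and $x_k=f_\vartheta^k(y_0)$, we obtain
\[
 \bE_\ell\,\hat g(z_k)=\int_I\hat g(f_\vartheta^kx,\vartheta)\rho(x)\,dx+\cO(\ve q^2).
\]
The last integral is $\cO(\sigma^k)$ by~\ref{E1}, applied to the projection of $\rho$ to
$\bT$.
\end{proof}

Define the \emph{corrected slow variable} of a standard pair by
\[
 Y(\ell)=\bE_\ell\Big[\theta_0+\ve\sum_{k<q}\hat\omega(z_k)\Big].
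\]
By Lemma~\ref{l:averaging}, $Y(\ell)=\theta+\cO(\ve)$ at every point of $\ell$. In
particular $Y$ changes by $\cO(\ve)$ from a pair to its children. The sum telescopes under
$P$, and $\theta_1-\theta_0=\ve\omega(z_0)$, so
\begin{equation}\label{e:drift}
 PY(\ell)-Y(\ell)=\ve\,\bE_\ell\big[\bar\omega(\theta_0)+\hat\omega(z_q)\big]
 =\ve\,\bar\omega(Y(\ell))+\cO(\ve^2q^2).
\end{equation}

The next lemma serves two purposes. It produces noise at the sources, and it moves mass
from one sink to another.

\begin{lem}\label{l:steer}
Suppose that $\Omega(\vartheta)$ contains a positive number. For every large enough $m$
there is a neighborhood $U$ of $\vartheta$, independent of $\ve$, such that each standard
pair with $Y(\ell)\in U$ has a descendant of generation $m$ with
$Y(\ell^w)\ge Y(\ell)+\ve$. If $\Omega(\vartheta)$ contains a negative number, the same
holds with $Y(\ell^w)\le Y(\ell)-\ve$.
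\end{lem}
\begin{proof}
Let $0<b\in\Omega(\vartheta)$. Choose $m_0$ so that the image of every standard pair under
$F^{m_0}$ has horizontal length at least $1$, and let $m=m_0+n$. The function
$\sum_{k<n}\omega(f_\vartheta^kx,\vartheta)$ has mean $nb$ for some invariant probability,
so it is at least $nb$ at some point $x_*$. Take $z$ on $\ell$ with $x_{m_0}=x_*\bmod1$. If
$U$ and $\ve$ are small, depending on $n$, then by continuity
\[
 \theta_m-\theta_0\ge\ve\big(nb-1-m_0\|\omega\|_\infty\big).
\]
For the descendant containing $z_m$ we get $Y(\ell^w)-Y(\ell)\ge\ve(nb-C)$, with $C$
independent of $n$. This is at least $\ve$ for large $n$. The other case is symmetric.
\end{proof}

\section{From averaged to true dynamics}\label{s:true}
\subsection{A Lyapunov function}
Choose a smooth function $V_0\ge0$ on the complement of the sources in $\bT$ such that
\begin{itemize}
\item $V_0=(\theta-\theta_-)^2$ near each sink $\theta_-$;
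\item $V_0=(\theta-\theta_+)^{-2}$ near each source $\theta_+$;
\item $\bar\omega V_0'<0$ wherever $\bar\omega\ne0$.
\end{itemize}
Such a function is obtained by monotone interpolation between consecutive zeros of
$\bar\omega$. For a constant $\kappa\ge1$, to be chosen below, put
\[
 V=\frac{V_0}{1+\kappa\ve V_0}.
\]
Near a source $V=((\theta-\theta_+)^2+\kappa\ve)^{-1}$, so $V$ is smooth on $\bT$ and
$V\le\vei$. Near a sink $V$ lies between $\frac12(\theta-\theta_-)^2$ and
$(\theta-\theta_-)^2$, and away from the sinks $V\ge c$. We write $V(\ell)$ for
$V(Y(\ell))$.

\begin{prop}\label{p:lyapunov}
There are $m$, $\kappa$ and $c_0>0$ such that, on the set of all standard pairs,
\begin{align}
 P^mV&\le(1-c\ve)V+C\ve^2,\label{e:lyap1}\\
 P^nV&\le C\big(e^{-c_0\ve n}V+\ve\big)\qquad(n\ge0).\label{e:lyap2}
\end{align}
\end{prop}
\begin{proof}
By~\ref{A0} and~\ref{E3}, $\Omega(\theta_+)$ contains a non-zero number for each source
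$\theta_+$. Fix an $m$ for which Lemma~\ref{l:steer} applies at all the sources. Write
$Y=Y(\ell)$ and $X=Y(\ell_m)-Y$. By~\eqref{e:drift},
\begin{equation}\label{e:X}
 |X|\le C\ve,\qquad \bE_\ell X=m\ve\,\bar\omega(Y)+\cO(\ve^2q^2).
\end{equation}
If $Y$ is within some fixed $\delta_1>0$ of a source, Lemma~\ref{l:steer} also gives
\begin{equation}\label{e:noise}
 \bE_\ell X^2\ge p_*^m\ve^2 .
\end{equation}
We take $\delta_1$ so small that $V_0(\theta_++t)=t^{-2}$ and
$t\,\bar\omega(\theta_++t)\ge ct^2$ for $0<|t|\le2\delta_1$.

Suppose first that $Y=\theta_++t$ with $|t|\le\delta_1$. Put $a=t^2+\kappa\ve$ and
$b=2tX+X^2$. Then $V(\ell)=1/a$ and
\[
 V(\ell_m)=\frac1{a+b}=\frac1a-\frac1{a^2}\Big(b-\frac{b^2}{a+b}\Big).
\]
Note that $|t|\ve^2q^2\le\sqrt\ve\, q^2\cdot\ve(t^2+\ve)$ and $a+b\ge\kappa\ve$. Hence
\eqref{e:X} and~\eqref{e:noise} give
\[
 \bE_\ell\, b\ge c'\ve(t^2+\ve),\qquad \frac{b^2}{a+b}\le\frac{C'}{\kappa}\,\ve(t^2+\ve),
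\]
with constants $c',C'$ independent of $\kappa$. Fix $\kappa=\max\{1,2C'/c'\}$. As
$t^2+\ve\ge a/\kappa$, we obtain $P^mV(\ell)\le(1-c'\ve/(2\kappa))V(\ell)$.

Suppose now that $Y$ is farther than $\delta_1$ from the sources. At distance at least
$\delta_1/2$ from the sources we have $\bar\omega V'\le-cV$, $|V'|\le C\sqrt V$ and
$|V''|\le C$, by~\ref{A1} and the choice of $V_0$. Taylor's formula and~\eqref{e:X} yield
\[
 P^mV\le V-c\ve V+C\ve^2q^2\sqrt V+C\ve^2 .
\]
Since $\ve^2q^2\sqrt V\le\ve^2q^4V+\ve^2$, this proves~\eqref{e:lyap1}.

Finally, a displacement $\cO(\ve)$ changes $V$ by a bounded factor near a source and by
$\cO(\ve)$ elsewhere. Thus $P^jV\le C(V+\ve)$ for $j<m$, and~\eqref{e:lyap2} follows by
iterating~\eqref{e:lyap1}.
\end{proof}

\subsection{Return to the sinks}
Let $n_0=\lceil 2(c_0\ve)^{-1}\log\vei\rceil$. Since $V\le\vei$, \eqref{e:lyap2} gives
$P^{n_0}V\le C\ve$. By Markov's inequality and~\eqref{e:lyap1}, we can fix $R$ so large that
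\begin{equation}\label{e:return}
 \bP_\ell\big(V(\ell_{n_0})\le R\ve\big)\ge\tfrac12\qquad\text{for every }\ell,
\end{equation}
and that $V(\ell)\le R\ve$ implies $P^mV(\ell)\le R\ve$. If $V(\ell)\le R\ve$, then
$Y(\ell)$ is within $\sqrt{2R\ve}$ of a sink, and we say that $\ell$ \emph{sits at} this
sink.

Fix a lift of each sink to $\bR$. Let $\cS_i$ be the set of standard pairs that have an
integer translate of index $0$ with $|Y-\theta_{i,-}|\le2\sqrt{R\ve}$.

\begin{prop}\label{p:reach}
\leavevmode
\begin{enumerate}
\item\label{i:some} Every standard pair has a descendant of generation $n_0+1$ in
$\bigcup_i\cS_i$.
\item\label{i:one} If \ref{A3} holds, there is $n_1\le C\vei\log\vei$ such that
$\bP_\ell(\ell_{n_1}\in\cS_1)\ge\pi_\ve$ for every $\ell$. Here $\pi_\ve=p_*/2$ if $\nz=1$,
and $\pi_\ve=e^{-C/\ve}$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
We claim that a pair sitting at $\theta_{i,-}$ has a descendant in $\cS_i$ in every
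generation $n\ge1$. Write $n-1=km+j$ with $0\le j<m$. By the choice of $R$, a pair with
$V\le R\ve$ has a descendant of generation $m$ with $V\le R\ve$. This descendant sits at
the same sink, because $Y$ has moved by $\cO(\ve)$. Use this $k$ times, then take $j$
arbitrary steps, and translate vertically so that $Y$ is close to the chosen lift of
$\theta_{i,-}$. The children of the resulting pair have $d$ consecutive indices. One of
these is a multiple of $d-1$, and that child has a horizontal translate of index $0$. This
proves the claim. Together with~\eqref{e:return}, it gives (a), and also (b) when $\nz=1$.

Now let $\nz>1$ and $i\ne1$. Lift an admissible path from $\theta_{i,-}$ to $\theta_{1,-}$
to a path $h$ in $\bR$ from $a$ to $b$. Suppose $a<b$; the other case is symmetric. Given
$\vartheta\in(a,b]$, let $s$ be the first time at which $h=\vartheta$. For $\vartheta=a$,
let $s$ be the last such time. In both cases $h'$ is positive at times arbitrarily close to
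$s$, so $\partial h(s)$ contains a non-negative number. This number is interior to
$\Omega(\vartheta)$. Hence $\Omega(\vartheta)$ contains a positive number for every
$\vartheta\in[a,b]$.

Cover $[a,b]$ by finitely many of the neighborhoods given by Lemma~\ref{l:steer}. As long
as $Y$ is in their union, it can be increased by at least $\ve$ in a bounded number of
generations. Start from a pair sitting at $\theta_{i,-}$, translated so that $Y$ is close
to $a$, and repeat this step until $Y\ge b$. After $\cO(\vei)$ generations we reach a pair
with $Y=b+\cO(\ve)$, which sits at $\theta_{1,-}$. By the claim, there is therefore
$n'\le C\vei$ such that every pair sitting at any sink has a descendant of generation
exactly $n'$ in $\cS_1$. This descendant has mass at least $p_*^{n'}$. Now
\eqref{e:return} gives (b) with $n_1=n_0+n'$.
\end{proof}

\section{The coupling argument}\label{s:coupling}
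For aligned pairs define
\[
 D(\ell,\tl)=\frac{\Delta(\ell,\tl)}{\sqrt\ve}+\Xi(\ell,\tl),
\]
and abbreviate $D=D(\ell,\tl)$ and $D_w=D(\ell^w,\tl^w)$. In the next three lemmas $T\ge1$
does not depend on $\ve$, $N=\lceil T/\ve\rceil$, and sums over $w$ run over the words of
length $N$.

\subsection{Comparison of itineraries}
The following estimate takes the place of the local limit theorem.

\begin{lem}\label{l:chi}
For aligned pairs, $\displaystyle\sum_w p_w^2/\tilde p_w\le\exp(C_TD^2)$.
\end{lem}
\begin{proof}
Since $\sum_ip_i=\sum_i\tilde p_i=1$ and $\tilde p_i\ge p_*$,
Lemma~\ref{l:compare}\ref{i:prob} gives
\[
 \sum_{i=0}^{d-1}\frac{p_i^2}{\tilde p_i}
 =1+\sum_{i=0}^{d-1}\frac{(p_i-\tilde p_i)^2}{\tilde p_i}\le1+C(\Delta+\Xi)^2 .
\]
By Lemma~\ref{l:compare}\ref{i:growth}, every word $w'$ of length $n<N$ satisfies
$\Delta_{w'}+\Xi_{w'}\le\lambda^{-n}\Xi+C_T\Delta$. Summing over the letters of $w$ one at
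a time, starting from the last, we obtain
\[
 \sum_w\frac{p_w^2}{\tilde p_w}
 \le\prod_{n<N}\big(1+C(\lambda^{-n}\Xi+C_T\Delta)^2\big)
 \le\exp\big(C\Xi^2+C_T\Delta^2/\ve\big).\qedhere
\]
\end{proof}

\subsection{Contraction on average}
Put
\[
 W=1+V/\sqrt\ve,\qquad \gamma=\min\{1,c_0/(2\Lambda)\}.
\]
The quantity $WD^\gamma$ contracts on average when both pairs follow the same word. Near a
sink this is due to the factor $D^\gamma$, and elsewhere to the factor $W$.

\begin{lem}\label{l:contract}
For all $\eta,D_0>0$ there is $T$ such that aligned pairs with $D\le D_0$ satisfy
\[
 \sum_wp_w\,W(\ell^w)D_w^\gamma\le\eta\,W(\ell)D^\gamma .
\]
\end{lem}
\begin{proof}
Let $\zeta=\ve\sum_{k<N}\psi(z_k)$. We have $\bar\psi\le-2\chi$ near the sinks and $V\ge c$
away from them, so $\bar\psi(\theta_k)\le-2\chi+CV(\ell_k)$. Therefore
\[
 \zeta\le-2\chi T+C\ve\sum_{k<N}V(\ell_k)+\ve\sum_{k<N}\hat\psi(z_k).
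\]
By~\eqref{e:lyap2}, the second term on the right has mean at most $C_T(V(\ell)+\ve)$. By
Lemmata~\ref{l:variance} and~\ref{l:averaging}, the third has second moment at most
$C_T\ve q^2$. The inequalities of Markov and Chebyshev give
\begin{equation}\label{e:bad}
 \bP_\ell(\zeta>-\chi T)\le C_T\big(V(\ell)+\ve q^2\big)\le C_T\sqrt\ve\,W(\ell).
\end{equation}

Call $w$ \emph{good} if $\zeta\le-\chi T$ at some point of its cylinder.
By~\eqref{e:cyl}, we then have $\zeta\le-\chi T+C\ve$ on the whole cylinder. Up to time
$N$, partners satisfy $|\theta_k-\tilde\theta_k|\le C_TD_0\sqrt\ve\le\delta_0$.
So~\eqref{e:fine} applies, and $\Delta_w\le Ce^{-\chi T}\Delta$ for good $w$. By
Lemma~\ref{l:compare}\ref{i:growth}, $D_w\le2\Delta_w/\sqrt\ve+\lambda^{-N}\Xi$. Hence
\[
 D_w\le Ce^{-\chi T}D\quad\text{for good }w,\qquad
 D_w\le Ce^{\Lambda T}D\quad\text{for all }w,
\]
with $C$ independent of $T$. Write $W(\ell^w)=1+V(\ell^w)/\sqrt\ve$, and
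use~\eqref{e:bad} and~\eqref{e:lyap2}:
\begin{align*}
 \sum_wp_wW(\ell^w)D_w^\gamma
 &\le CD^\gamma\Big[e^{-\gamma\chi T}
 +e^{\gamma\Lambda T}\Big(\bP_\ell(\zeta>-\chi T)+\frac{P^NV(\ell)}{\sqrt\ve}\Big)\Big]\\
 &\le CW(\ell)D^\gamma\Big[e^{-\gamma\chi T}+e^{-c_0T/2}+C_T\sqrt\ve\Big].
\end{align*}
It remains to take $T$ large and then $\ve$ small.
\end{proof}

\subsection{The coupling step}
Two elements of $\cS_i$ will always be replaced by the translates that appear in the
definition of $\cS_i$. They are then aligned, with $W\le2$ and $D\le D_1$ for a constant
$D_1\ge1$.

\begin{lem}\label{l:overlap}
For every $\eta>0$ there are $T$ and $p\in(0,1)$, independent of $\ve$, with the following
property. If $\ell,\tl\in\cS_i$ and $\cG=\{w: W(\ell^w)D_w^\gamma\le\eta\}$, then
\[
 \sum_{w\in\cG}\min\{p_w,\tilde p_w\}\ge p .
\]
\end{lem}
\begin{proof}
Take $T$ from Lemma~\ref{l:contract}, with parameters $\eta/(4D_1)$ and $D_1$. Then
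$\sum_wp_wW(\ell^w)D_w^\gamma\le\eta/2$, so $\sum_{w\in\cG}p_w\ge\frac12$. By the
Cauchy--Schwarz inequality and Lemma~\ref{l:chi},
\[
 \frac14\le\sum_{w\in\cG}\min\{p_w,\tilde p_w\}\cdot
 \sum_w\frac{p_w^2}{\min\{p_w,\tilde p_w\}}
 \le\big(1+e^{C_TD_1^2}\big)\sum_{w\in\cG}\min\{p_w,\tilde p_w\}.\qedhere
\]
\end{proof}

\subsection{Iteration}
From now on $\vf$ is a bounded function on standard pairs, invariant under integer
translations. Let $\osc\vf=\sup\vf-\inf\vf$, and note that $\osc P\vf\le\osc\vf$. Let
$[\vf]$ be the least constant such that
\[
 |\vf(\ell)-\vf(\tl)|\le[\vf]\,W(\ell)D(\ell,\tl)^\gamma
 \qquad\text{for all aligned }\ell,\tl .
\]
We consider only functions with $[\vf]<\infty$. Let $N_0=\cO(\vei)$ be the value of $N$
given by Lemma~\ref{l:contract} for $\eta=\frac12$ and $D_0=1$.

\begin{lem}\label{l:DF}
There is a constant $C_*\ge1$ such that, for all $k\ge1$,
\[
 [P^{kN_0}\vf]\le2^{-k}[\vf]+2C_*\osc\vf .
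\]
\end{lem}
\begin{proof}
Let $\ell,\tl$ be aligned. If $D>1$, then
$|P^{N_0}\vf(\ell)-P^{N_0}\vf(\tl)|\le W(\ell)D^\gamma\osc\vf$. If $D\le1$, then
Lemma~\ref{l:chi} and the Cauchy--Schwarz inequality give
\[
 \sum_w|p_w-\tilde p_w|\le\Big(\sum_w\frac{p_w^2}{\tilde p_w}-1\Big)^{1/2}\le C_*D .
\]
Using Lemma~\ref{l:contract}, we get in this case
\begin{align*}
 |P^{N_0}\vf(\ell)-P^{N_0}\vf(\tl)|
 &\le\sum_wp_w|\vf(\ell^w)-\vf(\tl^w)|+\osc\vf\sum_w|p_w-\tilde p_w|\\
 &\le\big(\tfrac12[\vf]+C_*\osc\vf\big)W(\ell)D^\gamma .
\end{align*}
Thus $[P^{N_0}\vf]\le\frac12[\vf]+C_*\osc\vf$, and the lemma follows by iteration.
\end{proof}

Now fix $\eta=1/(16C_*)$. Let $N_1=\cO(\vei)$ and $p$ be the values of $N$ and $p$ given by
Lemma~\ref{l:overlap} for this $\eta$. Put $\|\vf\|=\max\{\osc\vf,\,2\eta[\vf]\}$.

\begin{prop}\label{p:mixing}
If \ref{A3} holds, then $\osc P^n\vf\le2e^{-c_\ve n}\|\vf\|$ for all $n\ge0$, with $c_\ve$
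of the form~\eqref{e:rate}.
\end{prop}
\begin{proof}
Let $\ell,\tl\in\cS_1$. By Lemma~\ref{l:overlap} there are weights
$0\le\nu_w\le\min\{p_w,\tilde p_w\}$, supported on $\cG$, with sum $p$. Subtracting them
from both $(p_w)$ and $(\tilde p_w)$ leaves mass $1-p$ on each side, so
\[
 |P^{N_1}\vf(\ell)-P^{N_1}\vf(\tl)|\le p\eta[\vf]+(1-p)\osc\vf\le(1-p/2)\|\vf\| .
\]
By Proposition~\ref{p:reach}\ref{i:one}, the law of $\ell_{n_1}$ gives mass at least
$\pi_\ve$ to $\cS_1$, whatever the initial pair. Hence
\[
 \osc P^{n_1+N_1}\vf\le\pi_\ve(1-p/2)\|\vf\|+(1-\pi_\ve)\osc\vf\le(1-p\pi_\ve/2)\|\vf\| .
\]
Let $n_*\le C\vei\log\vei$ be a multiple of $N_0$ with $n_*\ge\max\{2N_0,n_1+N_1\}$. The
same bound holds for $\osc P^{n_*}\vf$, while Lemma~\ref{l:DF} gives
\[
 2\eta[P^{n_*}\vf]\le\tfrac14\|\vf\|+4\eta C_*\|\vf\|=\tfrac12\|\vf\| .
\]
So $\|P^{n_*}\vf\|\le(1-p\pi_\ve/2)\|\vf\|$. Iterating, we obtain the statement with the
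rate $p\pi_\ve/(2n_*)$, which is bounded below by an expression of the
form~\eqref{e:rate}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}
For a continuous $B$ on $\bT^2$ with $\|B\|_1<\infty$, let $\vf_B(\ell)=\mu_\ell(B)$. Then
$P^n\vf_B(\ell)=\mu_\ell(B\circ F^n)$. Moreover,
\begin{equation}\label{e:initial}
 \|\vf_B\|\le C\|B\|_1 .
\end{equation}
Indeed, for $D\le1$ we apply Lemma~\ref{l:compare}\ref{i:prob} and
$\Delta+\Xi\le D^\gamma$, and for $D>1$ we use $|\vf_B|\le\|B\|_\infty$.

\subsection{The number of SRB measures}
Here \ref{A3} is not assumed, and $\ve$ is fixed. Let $\mu$ be an SRB measure with basin
$\cB$, and note that $F^{-1}\cB=\cB$. By Fubini's theorem, $\mu_\ell(\cB)>0$ for some
horizontal standard pair $\ell$. The cylinders shrink to points, so
$\mu_{\ell_n}(\cB)=\bP_\ell(\cB\mid\cF_n)$ converges almost surely to the indicator of
$\cB$. Hence there are standard pairs on which $\cB^c$ has arbitrarily small mass. For any
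pair and any word,
\begin{equation}\label{e:density}
 \mu_{\ell^w}(\cB^c)\le p_*^{-|w|}\mu_\ell(\cB^c).
\end{equation}
By Proposition~\ref{p:reach}\ref{i:some}, there is therefore an $i$ with
$\inf_{\ell\in\cS_i}\mu_\ell(\cB^c)=0$. It suffices to show that two SRB measures
$\mu,\tilde\mu$, with basins $\cB,\tilde\cB$ and the same $i$, are equal.

Let $B$ be Lipschitz on $\bT^2$. Lemma~\ref{l:DF} and~\eqref{e:initial}, applied to the
functions $B\circ F^j$ with $j<N_0$, show that $M=\sup_n[P^n\vf_B]$ is finite. Fix $k\ge1$
and let $\ell,\tl\in\cS_i$. By Lemma~\ref{l:overlap}, some word of length $N_1$ brings the
quantity $WD^\gamma$ below $1$. Whenever it is below $1$ we have $D\le1$, so by
Lemma~\ref{l:contract} some further word of length $N_0$ divides it by at least $2$. We
thus find a word $w$ of length $N_1+kN_0$ with $W(\ell^w)D_w^\gamma\le2^{-k}$. Then
\[
 |\mu_{\ell^w}(B\circ F^n)-\mu_{\tl^w}(B\circ F^n)|\le2^{-k}M\qquad\text{for all }n .
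\]
Take Ces\`aro averages in $n$. By the definition of the basins and~\eqref{e:density},
\[
 |\mu(B)-\tilde\mu(B)|\le2^{-k}M+2\|B\|_\infty\,p_*^{-N_1-kN_0}
 \big(\mu_\ell(\cB^c)+\mu_{\tl}(\tilde\cB^c)\big).
\]
The last term can be made arbitrarily small by the choice of $\ell$ and $\tl$. Letting then
$k\to\infty$, we conclude that $\mu=\tilde\mu$.

\subsection{Existence and uniqueness}
Assume~\ref{A3}. The intervals $[\inf P^n\vf_B,\sup P^n\vf_B]$ are nested, and by
Proposition~\ref{p:mixing} they shrink to a point. Since Lipschitz functions are dense in
$\cC^0(\bT^2)$, the measures $F^n_*\mu_\ell$, projected to $\bT^2$, converge weakly to a
probability $\mu_\ve$ which does not depend on $\ell$. It is invariant, and
by~\eqref{e:initial},
\begin{equation}\label{e:decay}
 |\mu_\ell(B\circ F^n)-\mu_\ve(B)|\le C\|B\|_1e^{-c_\ve n}\qquad\text{for every }\ell .
\end{equation}

Let $B$ be Lipschitz with $\mu_\ve(B)=0$. By~\eqref{e:decay} and Lemma~\ref{l:variance},
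the average $\frac1n\sum_{k<n}B(z_k)$ has second moment at most $C_{B,\ve}/n$ under
$\bP_\ell$. By the Borel--Cantelli lemma it tends to $0$ almost surely along the perfect
squares, and then along all $n$ because $B$ is bounded. Apply this to a countable dense
family of functions $B$ and to the horizontal standard pairs. By Fubini's theorem, the
basin of $\mu_\ve$ has full Lebesgue measure. So $\mu_\ve$ is an SRB measure, and there is
no other.

\subsection{Decay of correlations}
Let $B\in\cC^\beta(\bT^2)$ and $t\in(0,1]$. Mollifying in $\theta$ gives a continuous $B_t$
with $\|B-B_t\|_\infty\le t^\beta\|B\|_\beta$ and $\|B_t\|_1\le Ct^{\beta-1}\|B\|_\beta$.
With $t=e^{-c_\ve n}$, the estimate~\eqref{e:decay} yields
\[
 |\mu_\ell(B\circ F^n)-\mu_\ve(B)|\le C\|B\|_\beta\,e^{-\beta c_\ve n}.
\]
Write $|A|_\alpha=\sup_\theta\|A(\cdot,\theta)\|_{\cC^\alpha}$ and
\[
 \Gamma_n(A)=\Leb(A\cdot B\circ F_\ve^n)-\Leb(A)\mu_\ve(B).
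\]
If $|A|_2$ is below a fixed small constant, then on each horizontal circle the densities
$1+A$ and $1$ are positive combinations of standard pairs, of total mass at most $2$.
Subtracting, integrating in $\theta$ and using linearity in $A$, we get
\[
 |\Gamma_n(A)|\le C|A|_2\|B\|_\beta\,e^{-\beta c_\ve n}
\]
whenever $|A|_2<\infty$. For $A\in\cC^\alpha$ with $\alpha\le1$, mollifying in $x$ on the
scale $t$ gives
\[
 |\Gamma_n(A)|\le C|A|_\alpha\|B\|_\beta\big(t^\alpha+t^{\alpha-2}e^{-\beta c_\ve n}\big).
\]
Take $t=e^{-\beta c_\ve n/2}$. The bracket is then $2e^{-\alpha\beta c_\ve n/2}$. For
$\alpha\in(1,3]$ we use the case $\alpha=1$, together with $|A|_1\le C|A|_\alpha$ and
$\frac12\ge\frac\alpha6$. In all cases
\[
 |\Gamma_n(A)|\le C|A|_\alpha\|B\|_\beta\,e^{-\alpha\beta c_\ve n/6},
\]
with $C$ independent of $\alpha$, $\beta$ and $\ve$. Dividing $C_2$ and $C_3$ by $6$
completes the proof. \qed

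\section{Conclusions and open problems}
Assumption~\ref{A0} was used only at the sources, to obtain~\eqref{e:noise}. At the sinks
the coupling needs no lower bound on the noise. Likewise, \ref{A3} was used only for paths
that start at a sink.

We have not treated the finer description in~\cite[Section 9]{DL1} of the SRB measures
through trapping sets when~\ref{A3} fails, which goes beyond the Main Theorem. Nor does the
argument cover the mostly expanding case of~\cite{DFF}, since Lemma~\ref{l:contract}
depends on~\ref{A2}.

For one sink, the factor $\log\vei$ in~\eqref{e:rate} enters only through the time $n_0$
needed to reach the sink from an arbitrary standard pair; all of
Lemmata~\ref{l:chi}--\ref{l:DF} concern times of order $\vei$. This suggests that a norm
weighted by $V$, as in~\cite{HMS}, should give a rate of order $\ve$ with a prefactor that
depends on the initial distribution. We do not prove this here.

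\end{document}
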